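# Equilibration and Collision-Free Orbits: Incomplete Drag and Linear Damping of Dipole Oscillations in Imbalanced Fermi Mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strong friction is expected to lock the dipole oscillations of two trapped Fermi gases into one mode with decay rate $\propto(\delta\omega)^2/\Gamma$, where $\delta\omega$ is the difference of the trap frequencies and $\Gamma$ the scattering rate. We show that this law breaks down in a degenerate, spherically trapped mixture when the squared ratio $\rho$ of the cloud radii is below $1/2$. For similar masses and frequencies, this means $N_2/N_1<1/8$. For the full many-body Hamiltonian with a repulsive short-range interaction, we prove that the dipole spectrum contains an exponentially narrow line at the bare trap frequency. Its strength is asymptotically at least $(1-2\rho)^2$ times that of the ideal majority gas, without any weak-coupling assumption. Kinetic theory shows that the weight and the threshold are sharp. A low-temperature expansion of the Boltzmann equation then gives the frequency and lifetime of the part that is dragged. Its decay rate is linear in the detuning, $1/\tau\propto|\delta\omega|\,T/T_F$, with an explicit prefactor that depends on the scattering length only through a logarithm.

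---

When do frequent collisions force all parts of a many-body system to move together? A common approach is to identify the approximately conserved quantities and project the dynamics onto them. This works if the list of slow variables is complete. In a trapped gas, the collision rate depends on the orbit of an atom, and some slow variables are not suggested by any symmetry of the Hamiltonian.

Dipole oscillations of two atomic species are a simple test case. For equal trap frequencies, Kohn's theorem protects the center-of-mass (COM) motion [1]. Bamler and Rosch [2] studied a small detuning $\delta\omega=\omega_1-\omega_2$ with a memory matrix for the two COM coordinates and momenta. When friction dominates, they found almost perfect drag, with a single long-lived mode,

$$
\omega_{\rm COM}\simeq\omega_1-\frac{M_2}{M_1+M_2}\,\delta\omega,\qquad \frac1\tau\propto\frac{(\delta\omega)^2}{\Gamma},\tag{1}
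$$

for any ratio of the total masses $M_i=m_iN_i$. They noticed that the ideal gas has infinitely many further operators oscillating at the trap frequency, and argued that collisions make these irrelevant. The moment methods of Chiacchiera, Macrì and Trombettoni [3] and, more recently, of Asano, Watabe and Nikuni [4] retain the same four variables. The latter work recovers Eq. (1) for Bose–Fermi mixtures.

It is known that hydrodynamics fails in the dilute wings of a cloud, which affects viscous damping [5] and spin transport [6,7]. Lazarides and Van Schaeybroeck treated a collisionless Fermi shell around a superfluid core and found damping at the interface [8]. Simulations have shown that angular momentum can slow the thermalization of two clouds [9]. To our knowledge, these works contain neither the threshold nor the damping law obtained here.

In this paper, we show that a macroscopic set of slow variables survives arbitrarily strong friction in an imbalanced degenerate mixture. We first introduce the model and identify the orbits responsible. We then give a nonperturbative bound on their spectral weight and derive the replacement for Eq. (1). Proofs and derivations are in the appendices.

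## I. Model and method

We consider two species of spinless fermions in three dimensions, with $\hbar=k_B=1$:

$$
H=\sum_{i=1,2}\int d^3r\,\Psi_i^\dagger h_i\Psi_i+\int d^3r\,d^3r'\,v(\mathbf r-\mathbf r')\,\hat n_1(\mathbf r)\hat n_2(\mathbf r').\tag{2}
$$

Here $h_i=\mathbf p^2/2m_i+U_i(r)$ and $U_i=\frac12m_i\omega_i^2r^2$. Equilibrium averages refer to the Gibbs state of $K=H-\mu_1\hat N_1-\mu_2\hat N_2$ at temperature $T=1/\beta$. We define radii $R_i$ by $U_i(R_i)=\mu_i$ and set

$$
\rho=R_2^2/R_1^2,\qquad n=\mu_1/\omega_1,\qquad \theta=T/\mu_1 .\tag{3}
$$

For weak interactions and low temperature, $N_i\simeq(\mu_i/\omega_i)^3/6$, so that

$$
\rho\simeq\frac{m_1\omega_1}{m_2\omega_2}\left(\frac{N_2}{N_1}\right)^{1/3}.\tag{4}
$$

We call species 1, which forms the larger cloud, the majority.

Let $\chi(\omega)$ be the retarded susceptibility of $X_1=\int d^3r\,x\,\hat n_1$. The oscillator strength in an interval $I$ of positive frequencies is

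$$
F(I)=\frac{2m_1}{\pi}\int_I d\omega\,\omega\,{\rm Im}\,\chi(\omega).\tag{5}
$$

It counts the atoms responding in that interval, since the $f$-sum rule gives $F((0,\infty))=\langle\hat N_1\rangle$.

To calculate lifetimes we use the linearized Boltzmann equation without truncating its moments. In this part we take $m_1=m_2=m$ and a small scattering length $a$. Write $\delta f_i=-f'(\epsilon_i)\phi_i$, where $f(\epsilon)=1/(e^{\beta\epsilon}+1)$ and $\epsilon_i=h_i-\mu_i$. Then

$$
\partial_t\phi=-(\mathcal T+\mathcal C)\phi,\qquad
\mathcal T_i=\frac{\mathbf p}{m}\cdot\nabla_{\mathbf r}-m\omega_i^2\,\mathbf r\cdot\nabla_{\mathbf p}.\tag{6}
$$

We use the scalar product $\langle\phi,\psi\rangle=\sum_i\int\frac{d^3r\,d^3p}{(2\pi)^3}(-f')\,\phi_i^*\psi_i$. Then $\mathcal T$ is anti-Hermitian, and $\mathcal C$ is the non-negative operator defined by

$$
\langle\phi,\mathcal C\phi\rangle=\frac{\pi}{T}\Big(\frac{4\pi a}{m}\Big)^2\!\int\! d^3r\prod\frac{d^3p}{(2\pi)^3}\,(2\pi)^3\delta(\Delta\mathbf p)\,\delta(\Delta\epsilon)\,f_1f_2(1-f_3)(1-f_4)\,|\Delta\phi|^2 .\tag{7}
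$$

The product runs over the two incoming momenta (1, 2) and the two outgoing momenta (3, 4), and $\Delta$ denotes the total change in the collision. The scattering rate of Ref. [2] is $\Gamma=\frac{8\pi}{9}(k_Fa)^2T^2/\mu_1$. The Hartree shift $\gamma\sim k_Fa\,\omega_1$ is omitted from Eq. (6), as appropriate for the friction dominated regime $|\gamma|\ll\Gamma$.

The results have different status. Theorem 1 is proved directly for the Hamiltonian (2). Proposition 2 is exact within the degenerate limit of Eq. (6). The damping law is the leading term of an asymptotic expansion of Eq. (6), whose remainders we estimate but do not bound rigorously.

## II. Analytic results

### A. Orbits that avoid the minority cloud

At low temperature, the dipole response is carried by orbits at the Fermi energy. A majority orbit is an ellipse with semiaxes $r_-\le r_+$, and

$$
r_-^2+r_+^2=R_1^2,\qquad L=m_1\omega_1r_-r_+ .
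$$

The radial period does not depend on $L$, so the phase-space measure at fixed energy is proportional to $L\,dL$. After averaging over orientations, every orbit carries the same dipole strength. With $y=r_-^2/R_1^2\le1/2$ we have $L^2/L_{\max}^2=4y(1-y)$. The fraction of the strength on orbits with $r_->R_2$ is therefore

$$
W(\rho)=\begin{cases}(1-2\rho)^2,&\rho<1/2,\\[2pt]0,&\rho\ge1/2.\end{cases}\tag{8}
$$

Atoms on these orbits never enter the minority cloud. They do not scatter from each other either, because they are identical fermions.

### B. A line at the bare trap frequency

This argument ignores tunneling, thermal tails and correlations. The following theorem controls all three. We take $n$ to be an integer, which places $\mu_1$ midway between two oscillator shells.

**Theorem 1.** *Fix $0<\rho<1/2$, the ratios $m_2/m_1$ and $\omega_2/\omega_1$, and any $0<w<(1-2\rho)^2$. There are constants $c,C>0$, depending only on these numbers, with the following property. Let $n\ge C$ and $0<\theta\le c$. Let $0\le v\le v_0$, with $v(\mathbf r)=0$ for $|\mathbf r|>cR_1$. If*

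$$
Cn^C\Big(1+\frac{v_0}{\omega_1}\Big)\big(e^{-cn}+e^{-c/\theta}\big)\le\eta\le c,\tag{9}
$$

*then*

$$
F\big([\omega_1(1-\eta),\,\omega_1(1+\eta)]\big)\ \ge\ w\,\frac{n^3}{6}.\tag{10}
$$

The proof is in Appendix A. Its last step is a Mazur–Suzuki argument [10] at nonzero frequency, as in Ref. [11]. The main work is to construct a suitable operator and bound its decay in the interacting state.

The theorem applies deep inside the friction dominated regime. Fix $\delta\omega/\omega_1\ne0$, fix a weak potential in units of the Fermi energy and wavelength, and let $n\to\infty$ with $\theta=1/\ln^2n$. Then

$$
\Gamma/\omega_1\sim(k_Fa)^2\theta^2n\to\infty,
$$

while $\eta$ can be taken to vanish faster than any power of $n$. The four-variable theory predicts a single line at $\omega_{\rm COM}\neq\omega_1$ in this limit. The exact spectrum has a finite fraction of its strength at $\omega_1$. Thus increasing the friction does not produce perfect drag.

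### C. Degenerate limit

Now let $\theta\to0$ in Eq. (6) at fixed $\Gamma/\omega_1$. The distributions are then confined to the Fermi surfaces, and collisions occur only for $r<R_2$.

**Proposition 2.** *In this limit, let $\Gamma>0$ and let $\omega_1/\omega_2$ not be an integer. The undamped solutions of Eq. (6) with frequency $\omega_1$ are exactly the free oscillations of majority atoms on orbits with $r_->R_2$. They carry the fraction $W(\rho)$ of the majority dipole strength.*

Appendix B gives the proof. Within kinetic theory, the weight in Theorem 1 is therefore attained for every $\Gamma$, and the line disappears exactly at $\rho=1/2$.

### D. Friction dominated drag regime

At $T>0$ the minority cloud has an exponential tail. Outer orbits collide at the rate

$$
\nu(y)\sim\Gamma\theta\,e^{-(y-\rho)/\theta}.\tag{11}
$$

Orbits with $\nu\gg|\delta\omega|$ follow the minority, and those with $\nu\ll|\delta\omega|$ do not. The boundary lies at $y=\rho_*$, and the dragged mass is $M_d$, where

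$$
\rho_*=\rho+\theta\ln\frac{\Gamma\theta}{|\delta\omega|},\qquad M_d=M_2+M_1\,[1-W(\rho_*)].\tag{12}
$$

In Appendix C we derive the frequency and amplitude decay rate of the dragged mode:

$$
\boxed{\ \omega_{\rm drag}\simeq\omega_1-\frac{M_2}{M_d}\,\delta\omega,\qquad
\frac1\tau\simeq2\pi\,(1-2\rho_*)\,\frac{M_1M_2}{M_d^2}\,\frac{T}{\mu_1}\,|\delta\omega|\ }\tag{13}
$$

These expressions replace Eq. (1). They hold to leading order in $\theta$, for $\rho$ and $1-2\rho_*$ of order unity, in the window

$$
\Gamma\theta\,e^{-(1/2-\rho)/\theta}\ \ll\ |\delta\omega|\ \ll\ \theta\,\min(\Gamma,\ \omega_1,\ 1/\tau_c).\tag{14}
$$

Here $\tau_c$ is the response time of the dense, frequently colliding part of the cloud. It is independent of $\delta\omega$, and the four-variable theory estimates it as $1/\Gamma$. The lag of the dense part adds a decay rate of order $(\delta\omega)^2\tau_c$, which is negligible in the window (14). We do not calculate $\tau_c$.

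The linear law has a simple origin. The rates (11) are distributed uniformly on a logarithmic scale. Energy is absorbed mainly by orbits whose collision rate is comparable to the frequency mismatch. These make up a fraction of order $\theta$ of the cloud, whatever the values of $\delta\omega$ and $\Gamma$. Raising $\Gamma$ only moves the absorbing orbits outward. The same mechanism is familiar from dielectrics with a broad distribution of relaxation times [12].

The rate (13) exceeds that of Eq. (1) by a factor of order $\theta\Gamma/|\delta\omega|$. This factor is large throughout the window and exponentially large near its lower end.

## III. Protocols and possible experimental setups

For equal masses and small detuning, the threshold $\rho=1/2$ corresponds to a polarization $(N_1-N_2)/(N_1+N_2)=7/9$. Collective modes have been measured at higher polarizations, although in elongated traps and at resonance [13]. The table evaluates Eqs. (8) and (13) for $\rho_*\to\rho$.

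| $N_2/N_1$ | $W$ | shift from $\omega_1$, relative to Eq. (1) | $1/(\tau\theta\lvert\delta\omega\rvert)$ |
|---|---|---|---|
| 0.064 | 0.04 | 1.04 | 0.077 |
| 0.027 | 0.16 | 1.18 | 0.090 |
| 0.008 | 0.36 | 1.56 | 0.072 |

After a sudden shift of both traps, the minority should oscillate at $\omega_{\rm drag}$, while the majority beats between $\omega_{\rm drag}$ and $\omega_1$. A scan of $\delta\omega$ distinguishes linear from quadratic damping. A scan of $a$ should change $\tau$ only weakly.

The trap must be close enough to spherical that angular momentum is conserved during the measurement. The expansion also requires $\theta\ll\frac12-\rho$, so sizable corrections are expected at $\theta\sim0.1$.

## IV. Conclusions

Drag between two degenerate Fermi gases is limited by geometry as well as by the collision rate. If one cloud has less than $1/\sqrt2$ of the radius of the other, a finite part of the larger cloud keeps oscillating at its own trap frequency. We have proved this for the many-body Hamiltonian, at couplings where perturbative memory matrices and kinetic equations are uncontrolled. In the kinetic regime, the orbits at the border between the free and dragged parts dominate the dissipation. They turn the quadratic damping law into a linear one.

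Our results do not give the lifetime for $\rho>1/2$, or for $\Gamma/|\delta\omega|\to\infty$ at fixed temperature, where thermal tails eventually drag all Fermi-surface orbits. Two extensions seem natural. Axially symmetric traps also have orbits that avoid the minority cloud. For attractive interactions, the proof of Theorem 1 needs new bounds on the energy moments and on the size of that cloud.

## Appendix A: Proof of Theorem 1

We set $m_1=\omega_1=1$, so that $\mu_1=n$ and $R_1^2=2n$. The constant $C$ may increase, and $c$ may decrease, from line to line. We write $O(\varepsilon)$ for any quantity bounded by the left side of Eq. (9).

Let $|i\rangle$ be joint eigenstates of $K$, $\hat N_1$ and $\hat N_2$, with eigenvalues $K_i$ and Gibbs probabilities $P_i$. Put $A_{ji}=\langle j|A|i\rangle$ and

$$
\|A\|^2=\langle A^\dagger A+AA^\dagger\rangle=\sum_{ij}(P_i+P_j)|A_{ji}|^2 .
$$

Since $w<1-4\rho(1-\rho)$, we can choose $\sigma\in(\rho,1/2)$ and $\Lambda>0$ with

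$$
4\sigma(1-\sigma)<\Lambda^2<1-w .
$$

Choose radii $R_2<r_1<r_2<r_3<r_4=\sqrt\sigma R_1$ at fixed multiples of $R_1$. For small $c$, the range of $v$ is less than $r_3-r_2$.

### 1. Moments

The partition function is at least 1, and $H\ge H_0$, where $H_0$ is the noninteracting Hamiltonian. Hence

$$
\langle e^{\beta H/2}\rangle\le{\rm Tr}\,e^{-\beta(H_0/2-\mu_1\hat N_1-\mu_2\hat N_2)}\le e^{C\beta n^4}.
$$

For the last step, the $O(n^3)$ orbitals below $4\mu_i$ each contribute at most $C\beta n$ to the logarithm. All the others together contribute at most $CT^3$.

Markov's inequality now gives $\langle H^k\rangle\le C_kn^{4k}$. We also have $\hat N_i\le CH$ and $X_1^2\le2\hat N_1H$. Thus $\|X_1\|$ and all fixed moments of $\hat N_2$ are polynomially bounded in $n$.

### 2. Confinement of the minority

We combine the energy–entropy balance inequality [14] with a localization argument of Agmon type [15]. For an operator $A$ with $x=\langle A^\dagger A\rangle$, Jensen's inequality for the weights $P_i|A_{ji}|^2/x$ gives

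$$
\beta\langle A^\dagger[K,A]\rangle\ge x\ln\frac{x}{\langle AA^\dagger\rangle}.\tag{A1}
$$

Let $\hat{\mathcal N}(R)$ count the minority atoms outside radius $R$, and let $\mathcal N(R)$ be its mean. For $R\ge r_1$, take a smooth radial function $\Phi$ that rises from 0 at $R$ to 1 at $R+\ell$, with $|\nabla\Phi|\le2/\ell$.

Let $e_\alpha$ be the eigenfunctions of $h_2$, with energies $E_\alpha$. Apply Eq. (A1) to $A_\alpha=\int\Phi e_\alpha^*\Psi_2$, for which $\langle A_\alpha A_\alpha^\dagger\rangle\le1$, and sum over $\alpha$. By completeness, the interaction contributes

$$
-\int\Phi^2(\mathbf r')\,v(\mathbf r-\mathbf r')\,\langle\hat n_1(\mathbf r)\hat n_2(\mathbf r')\rangle\le0
$$

to $\sum_\alpha\langle A_\alpha^\dagger[K,A_\alpha]\rangle$. For the one-body part, use

$$
\tfrac12\{\Phi^2,h_2\}=\Phi h_2\Phi-|\nabla\Phi|^2/2m_2 .
$$

With $x_\alpha=\langle A_\alpha^\dagger A_\alpha\rangle$, we obtain

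$$
\sum_\alpha\big[Tx_\alpha\ln x_\alpha+(E_\alpha-\mu_2)x_\alpha\big]\le\frac{2}{m_2\ell^2}\,\mathcal N(R).\tag{A2}
$$

Define $D$ and $\lambda$ by $U_2(r_1)=\mu_2+3D$ and $\lambda=D/U_2(r_1)$. Since $\Phi$ vanishes inside $r_1$, we have $\sum E_\alpha x_\alpha\ge U_2(r_1)\sum x_\alpha$. Therefore

$$
\sum_\alpha(E_\alpha-\mu_2)x_\alpha\ge\sum_\alpha(\lambda E_\alpha+2D)x_\alpha .
$$

Now use $Tx\ln x+gx\ge-Te^{-\beta g}$ with $g=\lambda E_\alpha+D$, and choose $\ell=2/\sqrt{m_2D}$. Equation (A2) becomes

$$
\mathcal N(R+\ell)\le\sum_\alpha x_\alpha\le\frac12\,\mathcal N(R)+\frac TD\Big(\frac{T}{\lambda\omega_2}\Big)^3e^{-\beta D}.
$$

Because $D\propto n$, at least $cn$ steps of length $\ell$ fit between $r_1$ and $r_2$. Iteration gives

$$
\mathcal N(r_2)\le Cn^C\big(e^{-cn}+e^{-c/\theta}\big).\tag{A3}
$$

### 3. Decoupling of the outer orbitals

Label the majority orbitals $\varphi_\alpha$ by the shell number $k$, with energy $k+3/2$, and the angular momentum $(l,l_z)$. Let $\mathcal O$ be the set with $|k-n|\le\delta n$ and $l\ge\Lambda n$, for a small fixed $\delta>0$.

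The reduced radial function $z(r)$ obeys $z''=q(r)z$ with $q=l(l+1)/r^2+r^2-2k-3$. For $y=r^2/2n\le\sigma$,

$$
q\ge2n\Big[\frac{\Lambda^2-4y(1-y)}{4y}-\delta\Big]-3\ge\delta n,
$$

provided $\delta$ is small and $n$ is large. The regular solution can thus be taken positive and increasing up to $r_4$. For $r\le r_3$ it satisfies

$$
z(r+r_4-r_3)\ge z(r)\cosh\big[\sqrt{\delta n}\,(r_4-r_3)\big].
$$

Consequently, the part of $\varphi_\alpha$ inside $r_3$ has norm at most $2e^{-cn}$ for every $\alpha\in\mathcal O$.

The corresponding annihilation operator satisfies

$$
[K,\hat c_\alpha]=-\xi_\alpha\hat c_\alpha-J_\alpha,\qquad\xi_\alpha=k+\tfrac32-n .\tag{A4}
$$

At fixed minority positions $\mathbf r'_j$, the operator $J_\alpha$ annihilates the orbital $\varphi_\alpha\sum_jv(\,\cdot-\mathbf r_j')$. Separating minority atoms inside and outside $r_2$ bounds the norm of this orbital by

$$
S=v_0\big[2e^{-cn}\hat N_2+\hat{\mathcal N}(r_2)\big].
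$$

Thus $\{J_\alpha,J_\alpha^\dagger\}\le S^2$, and $S$ commutes with all majority operators. The Cauchy–Schwarz inequality gives $\langle\hat{\mathcal N}^2\rangle\le\mathcal N^{1/2}\langle\hat N_2^3\rangle^{1/2}$. By Eq. (A3), both $\|J_\alpha\|$ and $\|\hat c_{\alpha'}^\dagger J_\alpha\|$ are $O(\varepsilon)$.

Write $x=(\hat a_x+\hat a_x^\dagger)/\sqrt2$ and define

$$
B=\sum_{\alpha,\alpha'\in\mathcal O}\langle\alpha'|\hat a_x^\dagger|\alpha\rangle\,\hat c_{\alpha'}^\dagger\hat c_\alpha .
$$

The number and size of the coefficients are polynomially bounded. Equation (A4) therefore gives

$$
[K,B]=B+Y,\qquad\|Y\|=O(\varepsilon).\tag{A5}
$$

### 4. Occupation of the outer orbitals

We have $P_i=(P_i+P_j)f(K_i-K_j)$. Together with the anticommutation relations, this yields

$$
\langle\hat c_{\alpha'}^\dagger\hat c_\alpha\rangle-f(\xi_\alpha)\delta_{\alpha\alpha'}
=\sum_{ij}(P_i+P_j)\big[f(K_i-K_j)-f(\xi_\alpha)\big](\hat c_{\alpha'})_{ji}^*(\hat c_\alpha)_{ji}.\tag{A6}
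$$

At every temperature, $|f(x)-f(\xi)|\le2|x-\xi|/|\xi|$. For $\xi>0$, this follows from $0\le f\le1$ if $x\le\xi/2$, and from $|f'|\le\beta e^{-\beta\xi/2}$ otherwise. The case $\xi<0$ is symmetric.

Here $|\xi_\alpha|\ge1/2$, and Eq. (A4) gives $(K_i-K_j-\xi_\alpha)(\hat c_\alpha)_{ji}=(J_\alpha)_{ji}$. Since $\|\hat c_{\alpha'}\|=1$, the expression (A6) is bounded by $4\|J_\alpha\|=O(\varepsilon)$ for $\alpha\in\mathcal O$ and any $\alpha'$.

The commutators $[B^\dagger,B]$ and $[B^\dagger,X_1]$ are one-body operators. They have polynomially many terms, each with at least one index in $\mathcal O$. Hence

$$
\langle[B^\dagger,B]\rangle=Q+O(\varepsilon),\qquad\sqrt2\,\langle[B^\dagger,X_1]\rangle=Q+O(\varepsilon),\tag{A7}
$$

where

$$
Q=\sum_{\alpha,\alpha'\in\mathcal O}|\langle\alpha'|\hat a_x^\dagger|\alpha\rangle|^2\,[f(\xi_\alpha)-f(\xi_{\alpha'})].
$$

The operator $\hat a_x^\dagger$ maps $(k,l)$ to $(k+1,l\pm1)$, and $\sum_{l_z}\langle\hat a_x\hat a_x^\dagger\rangle=(2l+1)(k+3)/3$. Summing over $l=k,k-2,\dots\ge\Lambda n$, the squared matrix elements from shell $k$ add up to

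$$
\tfrac16\,k\,(k^2-\Lambda^2n^2)+O(n^2).
$$

The error includes the transitions that leave $\mathcal O$ at the smallest $l$. The differences of Fermi functions between successive shells form a probability distribution in $k$, with mean distance $O(1+T)$ from $n$. Therefore

$$
Q=\frac{n^3}{6}\big[1-\Lambda^2+O(\theta+1/n)\big].\tag{A8}
$$

### 5. Spectral weight

For $I=[1-\eta,1+\eta]$, define the non-negative form

$$
(A,A')_I=\sum_{K_j-K_i\in I}(P_i-P_j)\,A_{ji}^*A'_{ji}.
$$

The same sum without the restriction equals $\langle[A^\dagger,A']\rangle$. Outside $I$, Eq. (A5) gives $|B_{ji}|\le|Y_{ji}|/\eta$. It follows that

$$
\big|(B,B)_I-\langle[B^\dagger,B]\rangle\big|\le\frac{\|Y\|^2}{\eta^2},\qquad
\big|(B,X_1)_I-\langle[B^\dagger,X_1]\rangle\big|\le\frac{\|Y\|\,\|X_1\|}{\eta}.
$$

For suitable constants in Eq. (9), these errors and those in Eq. (A7) are all at most 1. The spectral representation of $\chi$ and the Cauchy–Schwarz inequality then give

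$$
F(I)\ge2(1-\eta)(X_1,X_1)_I\ge2(1-\eta)\frac{|(B,X_1)_I|^2}{(B,B)_I}\ge(1-\eta)\frac{(Q-3)^2}{Q+2}.
$$

Since $1-\Lambda^2>w$, Eq. (A8) implies Eq. (10) for small $c$ and large $C$. ∎

## Appendix B: Undamped solutions of the kinetic equation

*Proof of Proposition 2.* An undamped solution $\propto e^{-i\omega_1t}$ obeys $(\mathcal T+\mathcal C)\phi=i\omega_1\phi$. Taking the real part of the scalar product with $\phi$ gives $\mathcal C\phi=0$, and hence $\mathcal T\phi=i\omega_1\phi$.

The first condition says that, for $r<R_2$, the distribution is a combination of the usual collision invariants [16]:

$$
\phi_i=\delta\mu_i(\mathbf r)+\mathbf p\cdot\mathbf V(\mathbf r)+\beta\epsilon_i\,\Theta(\mathbf r).\tag{B1}
$$

The fields $\mathbf V$ and $\Theta$ are common to both species.

The flow generated by $\mathcal T_2$ has period $2\pi/\omega_2$. Because $\omega_1/\omega_2$ is not an integer, $\phi_2=0$. Thus $\mathbf V=0$ and $\Theta=0$. The majority equation in $r<R_2$ then reads

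$$
\mathbf p\cdot\nabla\delta\mu_1=im\omega_1\delta\mu_1 .
$$

Its two sides have opposite parity in $\mathbf p$, so $\delta\mu_1=0$. Since $|\phi_1|$ is constant along orbits, $\phi_1$ vanishes on every orbit that enters $r<R_2$.

Conversely, any free oscillation supported on the remaining orbits is annihilated by $\mathcal C$. This subspace is also invariant under the adjoint $-\mathcal T+\mathcal C$. Its spectral weight is therefore given by orthogonal projection, which is the calculation leading to Eq. (8). ∎

We also need the case $\omega_1=\omega_2$. Insert Eq. (B1) into $\mathcal T\phi=i\omega_1\phi$ and compare terms:

- The terms proportional to $\epsilon_i$ give $\Theta=0$.
- The terms linear in $\mathbf p$ give $\nabla\delta\mu_i=im\omega_1\mathbf V$.
- The quadrupolar terms force the shear of $\mathbf V$ to vanish. Being also a gradient, $\mathbf V$ equals $\mathbf V_0+\lambda\mathbf r$ with constant $\lambda$.
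- The isotropic terms proportional to $r^2$ give $2\lambda=\lambda/2$, so $\lambda=0$.

Rigid translation is thus the only undamped motion of the colliding orbits at this frequency.

## Appendix C: The layer between dragged and free orbits

### 1. Equation for the complex frequency

The functions $d_i=(p_x+im\omega_ix)/\sqrt2$ satisfy $\mathcal T_id_i=i\omega_id_i$ and $\langle d_i,d_i\rangle=M_i$. Collisions are local and conserve momentum, so $\mathcal C$ annihilates the pair $(d_1,d_2)$. Every mode $\propto e^{-i\omega t}$ therefore obeys the exact relation

$$
\sum_i(\omega-\omega_i)\langle d_i,\phi_i\rangle=0 .\tag{C1}
$$

The dense part of the cloud consists of the minority and of the majority orbits that collide faster than $\min(\Gamma\theta,\omega_1)$. By Appendix B, its only undamped motion at $\omega_1$ is rigid when $\delta\omega=0$. A small detuning drives its other motions with an amplitude linear in $\delta\omega$. We denote this amplitude by $\delta\omega\,\tau_c$, which defines $\tau_c$. The dense part contains no exponentially slow orbits, so we take $\tau_c$ to grow at most as a power of $1/\theta$ at fixed $\Gamma/\omega_1$.

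Up to this lag,

$$
\phi_2=d_2,\qquad\phi_1=d_1(1-\zeta),
$$

where $\zeta$ rises from 0 on dragged orbits to 1 on free orbits. With $s=-i(\omega-\omega_1)$, Eq. (C1) becomes

$$
s\,[M_1+M_2-M_f(s)]=i\,\delta\omega\,M_2,\qquad M_f(s)=\langle d_1,d_1\zeta\rangle .\tag{C2}
$$

In the transition layer, collision rates are of order $|s|\ll\omega_1$. We can therefore average the majority equation over an orbit, obtaining

$$
(s+\hat{\mathcal C})\,\zeta=s .\tag{C3}
$$

Here $\hat{\mathcal C}$ is the orbit-averaged operator for scattering from an equilibrium minority.

### 2. Collision operator in the layer

Set $m=\omega_1=1$ and $U=r^2/2$. Label an orbit by its energy $E=\mu_1+\epsilon$ and its potential energy $u=r_-^2/2$ at closest approach. Conservation of angular momentum gives

$$
(U-u)(E-U-u)=\tfrac12Up_r^2,
$$

where $p_r$ is the radial momentum.

The layer lies at $u\simeq\rho_*\mu_1$. There the minority is Maxwellian, with density $n_2=(T/2\pi)^{3/2}e^{-(U-\mu_2)/T}$. Collisions occur where $U-u\sim T$, so to leading order

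$$
u=U-\frac{p_r^2}{2m_*},\qquad m_*=\frac{1-2\rho_*}{\rho_*}.\tag{C4}
$$

Integrate Eq. (7) over the minority momenta. A majority transition $\epsilon\to\epsilon'$ with momentum transfer $q$ then has a weight proportional to

$$
f(\epsilon)[1-f(\epsilon')]\,\frac{n_2}{q\sqrt{2\pi T}}\,\exp\!\Big[-\frac{(\epsilon-\epsilon'-q^2/2)^2}{2Tq^2}\Big].
$$

Thus $q\sim\sqrt T$ and $|\epsilon-\epsilon'|\sim T$. The transfer along the orbit is only of order $T/\sqrt{\mu_1}$. Hence $q^2\simeq(p_r-p_r')^2+q_n^2$, where $q_n$ is the component normal to the orbital plane.

Such a collision shifts $u$ by an amount of order $T$. It changes the orientation and phase of the orbit, and hence $d_1$, only by a relative amount $\sqrt\theta$. To leading order, the equation therefore closes on functions $\zeta(u,\epsilon)$.

After angular integration, $d^3r\,d^3p=8\pi^2r\,dU\,dp_r\,d\epsilon$. Also $d^3p'=dp_r'\,dq_n\,d\epsilon'/p_\perp$, with $p_\perp$ the tangential momentum. Freezing all factors that vary on the scale $\mu_1$, the norm is

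$$
\langle d_1\zeta,d_1\zeta\rangle=\frac{\kappa}{T}\int du\,d\epsilon\,[-f'(\epsilon)]\,|\zeta|^2,\qquad
\kappa=\theta M_1|W'(\rho_*)|=4\theta(1-2\rho_*)M_1 .\tag{C5}
$$

The quadratic form of $\hat{\mathcal C}$ is

$$
\mathcal E[\zeta]=\mathcal A\int dU\,e^{-(U-\mu_2)/T}\!\int dp_r\,dp_r'\,d\epsilon\,d\epsilon'\;\mathcal K\,
\Big|\zeta\Big(U-\frac{p_r^2}{2m_*},\epsilon\Big)-\zeta\Big(U-\frac{p_r'^2}{2m_*},\epsilon'\Big)\Big|^2,\tag{C6}
$$

with a constant $\mathcal A\sim a^2\mu_1$ and

$$
\mathcal K=\int\frac{dq_n}{q}\,\frac{\exp[-(\epsilon-\epsilon')^2/(2Tq^2)-q^2/(8T)]}{\cosh(\epsilon/2T)\cosh(\epsilon'/2T)} .
$$

For a function varying on the scale $T$, the form (C6) is of order $a^2\mu_1T^4e^{-(u-\mu_2)/T}$. The norm (C5) is of order $\mu_1^2T$. Their ratio gives Eq. (11), and setting that rate equal to $|s|\sim|\delta\omega|$ gives $\rho_*$ in Eq. (12).

### 3. Scaling of the solution

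Let $\zeta_s$ be the solution of Eq. (C3) that tends to 0 for $u\to-\infty$ and to 1 for $u\to+\infty$. A shift of $u$ by $u_0$ leaves the norm (C5) unchanged and multiplies the form (C6) by $e^{-u_0/T}$. Consequently,

$$
\zeta_{s\,e^{-u_0/T}}(u,\epsilon)=\zeta_s(u-u_0,\epsilon).
$$

Moving a unit step to the right by $u_0$ lowers its integral by $u_0$. Therefore

$$
M_f(se^{-u_0/T})=M_f(s)-\kappa u_0/T .
$$

For $s>0$, the function $M_f$ is thus real and equal to $\kappa\ln s$ plus a constant. The step has a width of order $T$, so $M_f(|s|)=M_1[W(\rho_*)+O(\theta)]$.

The operator $\hat{\mathcal C}$ is Hermitian and non-negative, so $M_f$ is analytic away from the negative real axis. Analytic continuation gives

$$
M_f(s)=M_f(|s|)+i\kappa\arg s .\tag{C7}
$$

The imaginary part is independent of $\mathcal A$ and $\mathcal K$.

Inserting Eq. (C7) into Eq. (C2), we find

$$
s=\frac{i\,\delta\omega\,M_2}{M_d-i\kappa\arg s}.
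$$

Since $\kappa/M_d=O(\theta)$, we have $\arg s\simeq\frac\pi2\,{\rm sgn}\,\delta\omega$, and

$$
s\simeq i\,\frac{M_2}{M_d}\,\delta\omega-\frac{\pi\kappa M_2}{2M_d^2}\,|\delta\omega| .
$$

The mode evolves as $e^{-i\omega_1t+st}$, so this is Eq. (13).

### 4. Size of the neglected terms

The estimated relative corrections to $1/\tau$ are as follows.

- **Layer geometry.** Freezing the smooth coefficients and the orientation of the orbit gives corrections of order $\sqrt\theta$ or smaller.
- **Response of the minority.** Only a fraction $\sqrt\theta$ of the collision partners of a minority atom have $|p_r|\lesssim\sqrt T$. Its nonequilibrium response therefore changes Eq. (C6) by a relative amount $\sqrt\theta$.
- **Hartree potential.** It shifts orbital frequencies in the layer by about $\gamma\theta\,e^{-(u-\mu_2)/T}$, a fraction $\gamma/\Gamma$ of the rate (11). It also changes the equilibrium profiles at order $k_Fa$.
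- **Inner orbits.** Orbit averaging, degeneracy of the minority and the lag of the dense part give corrections controlled by $|\delta\omega|/\omega_1$, $|\delta\omega|/(\Gamma\theta)$ and $|\delta\omega|\tau_c/\theta$, respectively.

All of these are small for $\theta\ll1$, $k_F|a|\ll1$ and $|\gamma|\ll\Gamma$ within the window (14).
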